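\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\capel}{\operatorname{cap}}
\newcommand{\pf}{\noindent{\bf Proof.} }

\title{Extended Centers of Just Infinite Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a non-PI just infinite algebra over an algebraically closed field is stably just infinite unless it has a simple ideal of finite codimension whose centroid is larger than the ground field (\ref{thm:main}). No chain condition, generation hypothesis or restriction on the size of the field is needed. Over an arbitrary field, the extended centers of residually finite dimensional non-PI just infinite algebras are exactly the algebraic extensions of countable dimension (\ref{thm:main}, \ref{thm:realize}), and in the right noetherian case only finite extensions can occur (\ref{thm:noeth}). Our examples are affine and have infinitely many prime ideals, which answers a question of Bell, Farina and Pendergrass-Rice. Over countable fields they are semiprimitive but neither primitive nor PI, so a theorem of Farkas and Small fails over every countable field (\ref{thm:countable}).
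\end{abstract}

\section{Introduction}

A central simple algebra stays simple when its ground field is enlarged. One would like to know how much of this survives for algebras which are simple only up to finite dimensional quotients. The relevant notions are the following.

\begin{definition}
An infinite dimensional algebra $A$ over a field $k$ is \emph{just infinite} if $\dim_k A/I<\infty$ for every nonzero ideal $I$. It is \emph{stably just infinite} if the $K$-algebra $A\otimes_kK$ is just infinite for all fields $K\supseteq k$. The \emph{heart} of $A$ is the intersection of its nonzero ideals.
\end{definition}

A just infinite algebra has zero heart precisely when it is residually finite dimensional. Otherwise the heart is a simple ring of finite codimension.

Stability was introduced by Bell, Farina and Pendergrass-Rice \cite{BFP}, following a graded result of Reichstein, Rogalski and Zhang \cite[Lemma 1.8]{RRZ}. Working over an algebraically closed field $k$, they settled the PI case and related the non-PI case to Martindale's extended center $C(A)$. They proved that a non-PI just infinite algebra is stably just infinite if it is right noetherian with center $k$, if it is primitive and satisfies the Nullstellensatz, or if it is countably generated and $k$ is uncountable. Bell and Smoktunowicz \cite{BS} then showed that the extended center of an affine prime non-PI algebra is algebraic if the algebra has quadratic growth, or has GK dimension less than $3$ and no nonzero locally nilpotent ideal. This gives stability in those cases as well.

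Some hypothesis is needed, since \cite[\S7]{BFP} contains an affine just infinite algebra which is not stably just infinite. That algebra has nonzero heart. Our main result shows that the heart is the only obstruction.

\begin{theorem}\label{thm:main}
Let $k$ be a field and let $A$ be a non-PI just infinite $k$-algebra.
\begin{enumerate}
\item[(a)] If $A$ is residually finite dimensional, then $C(A)$ is an algebraic extension of $k$ of countable dimension.
\item[(b)] If $k$ is algebraically closed, then $A$ is stably just infinite if and only if its heart either is zero or has centroid $k$.
\end{enumerate}
\end{theorem}

For right noetherian algebras with center $k$, the extended center is algebraic by \cite[Proposition 4.1]{BFP}. We show that it is finite dimensional.

\begin{theorem}\label{thm:noeth}
Let $k$ be a field and let $A$ be a right noetherian non-PI just infinite $k$-algebra which is not simple. Then $[C(A):k]<\infty$. Moreover, $A$ has finite codimension in its central closure, which is stably just infinite over $C(A)$.
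\end{theorem}

Simple rings must be excluded, because a simple noetherian $k$-algebra can have any extension of $k$ as its center. Without the chain condition, Theorem \ref{thm:main}(a) is best possible, even for affine algebras.

\begin{theorem}\label{thm:realize}
Let $k$ be a field and let $L$ be an algebraic extension of $k$ of countable dimension. Then there is an affine, residually finite dimensional, non-PI just infinite $k$-algebra $A$ which has infinitely many maximal ideals and satisfies $C(A)\cong L$.
\end{theorem}

Question 2.2 of \cite{BFP} asks whether an affine non-PI just infinite algebra has only finitely many prime ideals. Theorem \ref{thm:realize} gives a negative answer over every field. (Just infinite $C^*$-algebras with infinitely many maximal ideals were obtained in \cite{GMR}, as limits of finite dimensional algebras.)

One motivation for the study of stability is a theorem of Farkas and Small \cite[Theorem 2.2]{FS}: over an uncountable field, an affine semiprimitive just infinite algebra is primitive or PI. The case of countable fields is discussed in \cite[\S1]{BFP} and \cite[\S4]{BS}. We show that the theorem is false there, even for stably just infinite algebras.

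\begin{theorem}\label{thm:countable}
If $k$ is countable, then the algebra in Theorem \ref{thm:realize} can be chosen so that all of its simple left and right modules are finite dimensional. In particular, over every countable field there is an affine, semiprimitive, stably just infinite algebra which is neither primitive nor PI.
\end{theorem}

We do not control the growth of these examples, so the version of the problem for quadratic growth raised in \cite[\S4]{BS} is not settled here.

In \S\ref{sec:ji} we prove Theorem \ref{thm:main}(a) by means of Capelli polynomials. In \S\ref{sec:closure} we turn to extension of scalars and deduce part (b). Theorem \ref{thm:noeth} is proved in \S\ref{sec:noeth}. In \S\ref{sec:contr} we develop a method of imposing relations on an algebra while protecting a given finite dimensional quotient, and in \S\ref{sec:ex} we use it to prove Theorems \ref{thm:realize} and \ref{thm:countable}.

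Algebras are associative and unital unless we say otherwise. \emph{Affine} means finitely generated, \emph{cofinite} means of finite codimension over $k$, and finite sets are regarded as countable. Embeddings of fields are over $k$.

\section{Just Infinite Algebras}\label{sec:ji}

Just infinite algebras are prime \cite{FP}. Recall from \cite{Mar} that the \emph{extended center} $C=C(A)$ of a prime algebra $A$ is the center of its Martindale ring of quotients. It is a field, and its elements are represented by the bimodule maps from nonzero ideals of $A$ to $A$. The ring $AC$ is the \emph{central closure} of $A$. It is prime and has extended center $C$. Finitely many elements of $AC$ can be multiplied into $A$ by a common nonzero ideal of $A$, and no nonzero element of $AC$ annihilates a nonzero ideal of $A$.

If $A$ has nonzero heart $H$, then $H=H^2$ and $CH\subseteq A$, so $CH=H$. Since $H=H^2$, the $H$-bimodule endomorphisms of $H$ are $A$-bimodule maps. Thus $C$ is the centroid of $H$ in this case.

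Let $T_m$ be the ideal of $A$ generated by the values of the Capelli polynomial
\[
\capel_m=\sum_{\pi\in S_m}\operatorname{sgn}(\pi)\,x_{\pi(1)}y_1x_{\pi(2)}y_2\cdots y_{m-1}x_{\pi(m)}.
\]
Expanding along the first factor shows that $T_{m+1}\subseteq T_m$. Absorbing scalars into alternating polynomials is a familiar device in PI theory, due to Razmyslov and Zubrilin. Here we apply it to algebras with no identity at all.

\begin{lemma}\label{lem:capelli}
Let $A$ be a non-PI just infinite algebra. Every $T_m$ is nonzero, and every nonzero ideal contains some $T_m$. If $c\in C(A)$, then $cT_m\subseteq T_m$ for all sufficiently large $m$.
\end{lemma}

\pf
We have $T_m\ne0$ because $A$ is not PI. Let $I$ be a nonzero ideal and let $m>\dim_kA/I$. The polynomial $\capel_m$ is multilinear and alternating in the $x_i$, so it vanishes when all the $x_i$ are taken from a fixed vector space complement of $I$. Hence $T_m$ is generated by those values of $\capel_m$ in which $x_1\in I$. In particular, $T_m\subseteq I$. Given $c$, choose $I$ with $cI\subseteq A$. For $x_1\in I$ we have
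\[
c\,\capel_m(x_1,x_2,\dots)=\capel_m(cx_1,x_2,\dots)\in T_m,
\]
and so $cT_m\subseteq T_m$.
\qed

The next lemma extends an argument of Farkas and Small for central elements \cite[Lemmas 1.1 and 1.2]{FS}.

\begin{lemma}\label{lem:field}
Let $T$ be a nonzero ideal of a non-PI just infinite algebra $A$. Then $\{c\in C(A)\mid cT\subseteq T\}$ is a field.
\end{lemma}

\pf
This set is a subalgebra of $C(A)$. Let $c$ be a nonzero element of it, and choose $m$ with $T_m\subseteq T$ and $c^{-1}T_m\subseteq T_m$. Then $T_m\subseteq c^jT_m\subseteq c^jT$ for every $j\geq0$. As $T_m$ is cofinite, the chain $T\supseteq cT\supseteq c^2T\supseteq\cdots$ terminates. From $c^jT=c^{j+1}T$ we obtain $c^{-1}T=T$.
\qed

\medskip\noindent{\bf Proof of Theorem \ref{thm:main}(a).}
Put
\[
C_m=\{c\in C(A)\mid cT_j\subseteq T_j\text{ for all }j\ge m\}.
\]
By the two lemmas, $C_1\subseteq C_2\subseteq\cdots$ is a chain of fields with union $C(A)$. The ideals $T_j$ are nonzero, while their intersection is the heart, which is zero. So for each $m$ there is some $j\ge m$ with $T_j\neq T_{j+1}$. Now $T_j/T_{j+1}$ is a nonzero vector space over $C_m$ which is finite dimensional over $k$. Therefore $[C_m:k]<\infty$ for all $m$.
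\qed

\medskip
To identify the extended centers of our examples we need one more observation. Say that a field $E\supseteq k$ \emph{acts on} an ideal $T$ of an algebra $A$ if there is a $k$-algebra homomorphism from $E$ to the ring of $A$-bimodule endomorphisms of $T$.

\begin{lemma}\label{lem:acts}
Let $A$ be any algebra and suppose that $E$ acts on an ideal $T$. Then $E$ embeds in $C(A/M)$ for each prime ideal $M\not\supseteq T$. In particular, if $A$ is non-PI and just infinite, then each finite subextension of $C(A)/k$ embeds in the center $Z(A/M)$ for all but finitely many maximal ideals $M$.
\end{lemma}

\pf
For $\lambda\in E$ and $t\in T\cap M$ we have $\lambda(t)T=t\lambda(T)\subseteq M$, so $\lambda(t)\in M$. Hence $E$ acts on the nonzero ideal $(T+M)/M$ of $A/M$, which proves the first claim. For the second, a finite subextension acts on some $T_m$ by Lemma \ref{lem:capelli}. Only finitely many maximal ideals contain $T_m$, and the extended center of a simple algebra is its center.
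\qed

\section{Central Closure}\label{sec:closure}

The following is a version of \cite[Theorem 3.4 and Proposition 3.5]{BFP} for a single extension of an arbitrary field. Its proof uses two known facts about a prime ring $R$.

First, if $a\neq0$ and $arb=bra$ for all $r\in R$, then $b\in C(R)a$ \cite{Mar}. Second, suppose that $R$ contains its extended center $C$, and let $\Omega/C$ be a field extension. Then $R\otimes_C\Omega$ is prime with extended center $\Omega$, and each of its nonzero ideals meets $R$ nontrivially \cite[\S3]{EMO}.

\begin{proposition}\label{prop:ext}
Let $A$ be a non-PI just infinite $k$-algebra with extended center $C$, and let $K/k$ be a field extension. Then $A\otimes_kK$ is just infinite over $K$ if and only if $C\otimes_kK$ is a field. In that case $C(A\otimes_kK)\cong C\otimes_kK$.
\end{proposition}

\pf
Put $\Omega=C\otimes_kK$ and $S=AC\otimes_kK=AC\otimes_C\Omega$.

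Suppose that $\Omega$ is a field, and let $I$ be a nonzero ideal of $A\otimes_kK$. The ideal $IC$ of $S$ contains a nonzero $r\in AC$. Write $r=\sum c_iw_i$ with $c_i\in C$ and $w_i\in I$, and choose a nonzero ideal $N$ of $A$ which multiplies $r$ and all the $c_i$ into $A$. Then $0\neq Nr\subseteq I\cap A$. Thus $I$ contains $(I\cap A)\otimes_kK$, which has finite codimension over $K$.

Each element of $\Omega$ multiplies a nonzero ideal of $A\otimes_kK$ into $A\otimes_kK$, so $\Omega\subseteq C(A\otimes_kK)$. Conversely, let $\varphi\in C(A\otimes_kK)$, and choose $a,b\in A\otimes_kK$ with $a\ne0$ and $b=\varphi a$. Then $arb=bra$ for all $r\in A\otimes_kK$, and hence for all $r\in S$. So $b\in\Omega a$ and $\varphi\in\Omega$.

Now suppose that $\Omega$ is not a field, and let $\mf m$ be a nonzero maximal ideal of it. The natural map $A\otimes_kK\to AC\otimes_C(\Omega/\mf m)$ is injective on $A$. Its image is therefore not PI, and so is infinite dimensional over $K$. Given $0\ne w\in\mf m$, choose $0\neq a\in A$ with $aw\in A\otimes_kK$. Then $aw$ is a nonzero element of the kernel, so $A\otimes_kK$ is not just infinite.
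\qed

Since $C\otimes_kC$ is a field only when $C=k$, we obtain the following.

\begin{corollary}\label{cor:sji}
Over any field $k$, a non-PI just infinite algebra $A$ is stably just infinite if and only if $C(A)=k$.
\end{corollary}

Theorem \ref{thm:main}(b) follows, because $C(A)$ is algebraic over $k$ when the heart is zero and is the centroid of the heart otherwise. We record one more consequence.

\begin{corollary}
Let $A$ be a non-PI just infinite $k$-algebra which is either residually finite dimensional, or affine and not primitive. Then $A\otimes_kK$ is just infinite for every regular extension $K/k$, and in particular for every purely transcendental one. If $k$ is algebraically closed, then $A$ is stably just infinite.
\end{corollary}

\pf
Suppose that $A$ is affine with heart $H\neq0$. Being cofinite, $H$ is finitely generated as a right ideal and as a left ideal. As $H=H^2$, Nakayama's lemma shows that $H$ is not contained in the Jacobson radical. A simple module not killed by $H$ is faithful, so $A$ is primitive.

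Thus the heart is zero under either hypothesis, and $C(A)$ is algebraic over $k$. For $K/k$ regular, $C(A)\otimes_kK$ is then a domain integral over $K$, and hence a field.
\qed

\section{Noetherian Just Infinite Algebras}\label{sec:noeth}

In this section we prove Theorem \ref{thm:noeth}. The dimension count is modeled on the Krull--Akizuki theorem and its extension by Matijevic \cite{Mat}. The inequality $MB\neq B$ below is a special case of lying over for centralizing extensions \cite{RS}.

\medskip\noindent{\bf Proof of Theorem \ref{thm:noeth}.}
Write $C=C(A)$. By Goldie's theorem every nonzero ideal of $A$ contains a regular element, and such an element remains regular in $AC$.

Suppose first that the heart $H$ is nonzero, and let $x\in H$ be regular. Then $xAC\subseteq H$ is a right ideal of $A$. So $AC/H\cong xAC/xH$ is a finitely generated right $A$-module. It is killed by $H$, and is therefore finite dimensional over $k$. Since $A$ is not simple, $AC/H$ is a nonzero $C$-vector space. Hence $[C:k]<\infty$.

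Now suppose that the heart is zero, so that $C$ is algebraic over $k$. Fix a maximal ideal $M$ and a regular element $x\in M$. The noetherian module $A/xA$ has a largest finite dimensional submodule; let $\delta$ be its dimension. It suffices to show that every finite subextension $E$ of $C/k$ satisfies
\begin{equation}\label{eq:bound}
[E:k]\le\delta+\dim_kA/M.
\end{equation}
Put $B=AE$. By Lemma \ref{lem:capelli} there is a nonzero ideal $T\subseteq M$ of $A$ with $ET=T$. Hence $B/T$ and $B/A$ are finite dimensional.

We claim that $MB\ne B$. Let $N/T$ be the radical of $A/T$. Since $A/N$ is semisimple, there is some $e\in A$ with $e\equiv1\pmod M$ and $eM\subseteq N$. If $MB=B$, then $e\in eMB\subseteq NE$. Thus $e^j\in N^jE\subseteq T\subseteq M$ for large $j$, which is impossible. So $B/MB$ is a nonzero $E$-vector space.

Left multiplication by $x$ on the finite dimensional space $B/A$ has cokernel $B/(A+xB)$. Its kernel is isomorphic to $(xB\cap A)/xA$, which is therefore a finite dimensional submodule of $A/xA$. The kernel and cokernel have the same dimension, so $\dim_kB/(A+xB)\le\delta$. As $x\in M$, we get $\dim_kB/MB\le\delta+\dim_kA/M$, which proves \eqref{eq:bound}.

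In both cases $C$ is finite over $k$, so it stabilizes some $T_m$ and $AC/A$ is finite dimensional. Every nonzero ideal of $AC$ meets $A$ nontrivially, so $AC$ is just infinite over $C$. It is stably just infinite by Corollary \ref{cor:sji}.
\qed

\section{Contractions}\label{sec:contr}

Our examples will be limits of successive quotients of a free algebra, each of which still has a large, nearly free part. The scheme resembles the treatment of large groups by Olshanskii and Osin \cite{OO}. The idea of making an element invertible by killing a subspace of bounded dimension in a high degree comes from Smoktunowicz's construction of radical algebras \cite{Smo}. The additional difficulty here is to make ideals cofinite while preserving more and more simple quotients.

Throughout this section, fix an algebraic extension $L/k$. We use freely that a cofinite ideal of an affine algebra is finitely generated on either side, and hence that a product of cofinite ideals is cofinite.

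Given a linear map $\tau\colon A\to A'$ between algebras and an ideal $I$ of $A'$, define an ideal of $A$ by
\[
\tau^*(I)=\{a\in A\mid \tau(AaA)\subseteq I\}.
\]
We apply $\tau$ to matrices entry by entry.

\begin{lemma}\label{lem:pivot}
Suppose that $s\in A$ satisfies $\tau(asb)=\tau(a)\tau(b)$ for all $a,b\in A$, and let $I$ be an ideal of $A'$. Then $s\,\tau^{-1}(I)\,s\subseteq\tau^*(I)$. If $\gamma,\delta$ are square matrices over $A$ and $1+\tau(\delta)$ is the inverse of $1-\tau(\gamma)$ modulo $I$, then $1-s\gamma$ is invertible modulo $\tau^*(I)$.
\end{lemma}

\pf
The first claim follows from $\tau(ascsb)=\tau(a)\tau(c)\tau(b)$. For the second, we have $(1-s\gamma)(1+s\delta)=1+s\kappa$ with $\kappa=\delta-\gamma-\gamma s\delta$. The entries of $\tau(\kappa)$ lie in $I$, so $(s\kappa)^2\equiv0$ modulo $\tau^*(I)$. Thus $1-s\gamma$ is right invertible modulo $\tau^*(I)$. Multiplying in the other order shows that it is also left invertible.
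\qed

\begin{definition}
A \emph{marked algebra} $(A,P,Q)$ is an affine $k$-algebra $A$ with cofinite ideals $P\supseteq Q$, where $P$ is maximal. A \emph{contraction} from $(A,P,Q)$ to $(A',P',Q')$ is a $k$-linear map $\tau\colon A\to A'$, together with an element $s\in P$, such that
\begin{enumerate}
\item[(C1)] $\tau(asb)=\tau(a)\tau(b)$ for all $a,b\in A$, and $Q'\subseteq\tau(A)\subseteq P'$;
\item[(C2)] $P^N\subseteq AsA$ for some $N\geq1$;
\item[(C3)] $\tau^*(0)=0$ and $Q=P\cap\tau^*(Q')$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:lift}
Let $\tau\colon(A,P,Q)\to(A',P',Q')$ be a contraction.
\begin{enumerate}
\item[(a)] If $I$ is a cofinite ideal of $A'$, then $s\,\tau^{-1}(I)\,s$ generates a cofinite ideal of $A$. In particular, $\tau^*(I)$ is cofinite.
\item[(b)] If $\mf a$ is an ideal of $A$ and $\tau(\mf a)$ generates a cofinite ideal of $A'$, then $\mf a$ is cofinite.
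\item[(c)] If a field $E$ acts on a cofinite ideal of $A'$, then it acts on a cofinite ideal of $A$.
\item[(d)] If $M'\not\supseteq Q'$ is a cofinite maximal ideal of $A'$, then $M=\tau^*(M')$ is a cofinite maximal ideal of $A$ with $M\not\supseteq Q$, and $Z(A/M)$ embeds in $Z(A'/M')$.
\item[(e)] For each square matrix $u$ over $P$ there is a square matrix $u'$ over $P'$, which is over $Q'$ if $u$ is over $Q$, with the following property. Suppose that $1-u'$ is invertible modulo an ideal $I$, and that either $u$ is over $Q$ or $I+Q'=A'$. Then $1-u$ is invertible modulo $\tau^*(I)$.
\end{enumerate}
\end{lemma}

\pf
(a) The ideal $AsA$ is cofinite by (C2), so $AsA=UsA=AsU$ for some finite dimensional subspace $U$. Then $(AsA)^2=UsAsU$ is cofinite, and $Us\,\tau^{-1}(I)\,sU$ has finite codimension in it.

(b) The ideal $I=Q'\tau(\mf a)Q'$ is a product of three cofinite ideals, and $I\subseteq\tau(\mf a)$ by (C1). Thus $\tau^{-1}(I)\subseteq\mf a+\ker\tau$. Since $s(\ker\tau)s\subseteq\tau^*(0)=0$, we get $s\,\tau^{-1}(I)\,s\subseteq\mf a$. Now apply (a).

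(c) Let $E$ act on the cofinite ideal $I$. Replacing $I$ by $IQ'$, we may assume that $I\subseteq\tau(A)$. Let $D$ be the cofinite ideal generated by $s\,\tau^{-1}(I)\,s$. For $\lambda\in E$ and $d=\sum a_isc_isb_i\in D$, where $\tau(c_i)\in I$, put $\lambda(d)=\sum a_isc_i'sb_i$, where $\tau(c_i')=\lambda(\tau(c_i))$. Then
\[
\tau(a\,\lambda(d)\,b)=\lambda(\tau(adb))\qquad\text{for all }a,b\in A.
\]
Because $\tau^*(0)=0$, this equation determines $\lambda(d)$ uniquely. It follows that $\lambda(d)$ is well defined and that we have an action of $E$ on $D$.

(d) The induced map $\bar\tau\colon A\to A'/M'$ is onto, since $Q'\subseteq\tau(A)$. By (C1) it takes ideals to ideals, and $\bar\tau(\mf a)\bar\tau(\mf b)\subseteq\bar\tau(\mf a\mf b)$ for ideals $\mf a,\mf b$. An ideal lies in $M$ exactly when $\bar\tau$ kills it, so $M$ is prime. It is cofinite by (a), and hence maximal.

Choose $e\in A$ with $\tau(e)\in Q'$ and $\bar\tau(e)=1$. Then $ses\in P\cap\tau^*(Q')=Q$, but $ses\notin M$ because $\bar\tau(esese)=1$. Finally, regard $\bar\tau$ as a map on $A/M$. For $z\in Z(A/M)$ and any $a$, (C1) gives
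\[
\bar\tau(ze)\bar\tau(a)=\bar\tau(za)=\bar\tau(a)\bar\tau(ze).
\]
Thus $z\mapsto\bar\tau(ze)$ is a unital homomorphism $Z(A/M)\to Z(A'/M')$.

(e) By (C2), $u^N=\alpha s\beta$ for some rectangular matrices $\alpha,\beta$ over $A$. Put $\gamma=\beta u\alpha$ and $u'=\tau(\gamma)$. Then $u'$ is over $P'$, and by (C3) it is over $Q'$ if $u$ is over $Q$. Let $v$ be an inverse of $1-u'$ modulo $I$. Under either hypothesis we may take $v-1$ to be over $Q'\subseteq\tau(A)$; in the first case this is because $v\equiv1+u'v$. By Lemma \ref{lem:pivot}, $1-(s\beta u)\alpha$ is invertible modulo $\tau^*(I)$. Hence so is $1-\alpha(s\beta u)=1-u^{N+1}$, and hence so is $1-u$.
\qed

\begin{definition}
Let $K$ be a finite subextension of $L/k$, and let $f,g\in K[x]$ be coprime, with $g$ divisible by $x$ but not by $x^2$. Let $B(K,f,g)$ be obtained from the free algebra $K\langle x,y_1,y_2\rangle$ by adjoining an inverse of $f$, and mark it by
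\[
P=(x,y_1,y_2),\qquad Q=(g,y_1,y_2).
\]
We call these marked algebras \emph{basic}. A marked algebra is \emph{admissible} if a finite, possibly empty, chain of contractions leads from it to a basic one.
\end{definition}

With $R=K[x,f^{-1}]$, the algebra $B(K,f,g)$ is the direct sum of the spaces $Ry_{i_1}R\cdots y_{i_l}R\cong R^{\otimes_K(l+1)}$. Since $f(0)\ne0$, it embeds in the power series ring $K\langle\!\langle x,y_1,y_2\rangle\!\rangle$. In particular it is a domain, and each of its elements has bounded degree in $y_1,y_2$. We write $\varepsilon$ for the homomorphism onto $R$ which kills $y_1$ and $y_2$.

Two operations preserve admissibility. The first adds a simple quotient to those we protect.

\begin{proposition}\label{prop:add}
Let $(A,P,Q)$ be admissible, let $u$ be a square matrix over $P$, and let $r\ge1$. Then there is a cofinite maximal ideal $M\not\supseteq Q$ such that $(A,P,Q\cap M)$ is admissible, $1-u$ is invertible modulo $M$, and every subextension of $Z(A/M)/k$ of degree at most $r$ embeds in $L$.
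\end{proposition}

\pf
We use induction on the length of the chain of contractions. Suppose that $A=B(K,f,g)$. The element $\det\varepsilon(1-u)$ of $K[x,f^{-1}]$ is congruent to $1$ modulo $x$, so it is nonzero. Choose an irreducible $p\in K[x]$ which divides neither its numerator nor $fg$. We take $p$ linear if $k$ is infinite, and of prime degree greater than $r$ if $k$ is finite. Put $M=(p,y_1,y_2)$. Then $(A,P,Q\cap M)=B(K,f,gp)$, and $1-u$ is invertible over $A/M=K[x]/(p)$. By the choice of $\deg p$, every subextension of this field of degree at most $r$ over $k$ lies in $K$.

In general, let $\tau\colon A\to A'$ be the first contraction in the chain. Apply the inductive hypothesis to the matrix $u'$ of Lemma \ref{lem:lift}(e) to obtain $M'$, and put $M=\tau^*(M')$. Since $\tau^*$ preserves intersections, $\tau$ is a contraction from $(A,P,Q\cap M)$ to $(A',P',Q'\cap M')$. The other claims follow from Lemma \ref{lem:lift}(d) and (e).
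\qed

\begin{corollary}\label{cor:powers}
If $(A,P,Q)$ is admissible, then $A$ is infinite dimensional and $Q\not\subseteq\bigcap_jP^j$.
\end{corollary}

\pf
If either claim fails, then $P^j=P^{j+1}$ for some $j$. Let $w$ be a row vector whose entries generate $P^j$ as a right ideal. Then $w=wu$ for a square matrix $u$ over $P$. With $M$ as in Proposition \ref{prop:add}, we get $P^j\subseteq M$. Hence $Q\subseteq P\subseteq M$, a contradiction.
\qed

The second operation imposes relations without changing $A/Q$.

\begin{proposition}\label{prop:rel}
Let $(A,P,Q)$ be admissible. Let $u$ be a square matrix over $Q$, let $\mf a$ be an ideal of $A$, and let $E$ be a finite subextension of $L/k$. Then there is an ideal $J\subseteq Q$ such that $(A/J,P/J,Q/J)$ is admissible and
\begin{enumerate}
\item[(i)] $1-u$ is invertible over $A/J$;
\item[(ii)] the image of $\mf a$ in $A/J$ is zero or cofinite;
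\item[(iii)] $E$ acts on a cofinite ideal of $A/J$.
\end{enumerate}
\end{proposition}

\pf
We first reduce to the basic case by induction on the length of the chain. Let $\tau\colon A\to A'$ be the first contraction. Apply the inductive hypothesis to $u'$, the ideal generated by $\tau(\mf a)$, and $E$. This gives an ideal $J'\subseteq Q'$, and we put $J=\tau^*(J')$.

If $J\not\subseteq P$, then $J+P=A$, so $J+(AsA)^j=A$ for all $j$ by (C2). Applying $\tau$ gives $Q'\subseteq J'+(P')^j$ for all $j$, contrary to Corollary \ref{cor:powers} for $A'/J'$. Thus $J\subseteq P\cap\tau^*(Q')=Q$, and $\tau$ induces a contraction $A/J\to A'/J'$. Now (i) follows from Lemma \ref{lem:lift}(e), and (iii) from Lemma \ref{lem:lift}(c). If $\tau(\mf a)\subseteq J'$, then $\mf a\subseteq J$. Otherwise the image of $\mf a$ is cofinite by Lemma \ref{lem:lift}(b).

It remains to treat $A=B(K,f,g)$. Since (ii) is automatic for the zero ideal, we may assume that $\mf a\neq0$. Fix $0\ne a\in\mf a$, and put $F=K\langle x,y_1,y_2\rangle$ and $V=Ky_1+Ky_2$.

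\medskip\noindent\emph{Step 1: a change of variables.}
Choose $m$ greater than the degree of $a$ in $y_1,y_2$, and put
\[
h=y_1^my_2,\qquad s=x-h.
\]
Then $F$ is free on $s,y_1,y_2$, and $\varepsilon(s)=x$. Let $\sigma\colon A\to K\langle\!\langle y_1,y_2\rangle\!\rangle$ be the substitution $x\mapsto h$, so that $\sigma(s)=0$. If a word $w$ in $x,y_1,y_2$ has fewer than $m$ letters $y_i$, then the only occurrences of $h$ in $\sigma(w)$ are the substituted ones. So $\sigma$ takes distinct words of this kind to distinct words, and therefore $\sigma(a)\neq0$. Fix a nonzero homogeneous component $a_d\in V^d$ of $\sigma(a)$.

\medskip\noindent\emph{Step 2: linearization.}
Consider the matrices over $F$ which become invertible over $A$. The entries of their inverses form a subring of $A$ containing $F$ \cite[\S7.1]{Cohn}. It also contains $f^{-1}$, so it is all of $A$. Taking a direct sum, we find one such matrix $\Gamma$ and matrices $\alpha,\beta,\alpha',\beta'$ over $K$ with
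\[
u=\alpha\Gamma^{-1}\beta,\qquad a=\alpha'\Gamma^{-1}\beta'.
\]
Put $W=(f)\oplus\Gamma\oplus(\Gamma-\beta\alpha)$. A $K$-algebra homomorphism $F\to S$ makes $W$ invertible if and only if it extends to $A$ and makes $1-u$ invertible. Taking $S=A/P$ shows that the constant term of $W$ is invertible.

We now apply Higman's linearization trick to $W$, using the generators $s,y_1,y_2$. That is, we repeatedly enlarge the matrix, replacing an entry $c+c'c''$ by $\left(\begin{smallmatrix}c&c'\\-c''&1\end{smallmatrix}\right)$, until all entries have degree at most one. Each matrix is a Schur complement in the next. So invertibility over $S$ is unaffected, and each inverse is a corner of the next. After normalizing the constant term we obtain an $\ell\times\ell$ matrix
\[
\Lambda=1-sX-Y,\qquad X\text{ over }K,\quad Y\text{ over }V,
\]
and a row $\lambda$ and a column $\mu$ over $K$, with the following property.
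\begin{quote}
$(*)$ A $K$-algebra homomorphism $F\to S$ makes $\Lambda$ invertible if and only if it extends to $A$ and makes $1-u$ invertible. In that case $a$ maps to $\lambda\Lambda^{-1}\mu$.
\end{quote}
Taking $S=A/Q=K[x]/(g)$ shows that $\Delta=\det(1-xX)$ is coprime to $g$. Taking the homomorphism $\sigma$ shows that $a_d=\lambda Y^d\mu$.

\medskip\noindent\emph{Step 3: the map $\tau$.}
Let $K'=KE$ and $(A',P',Q')=B(K',\Delta,g)$. Put $R'=K'[x,\Delta^{-1}]$, $q=g/\Delta$, and
\[
G=K'q+K'y_1+K'y_2\subseteq Q'.
\]
Choose $n>d$ with $2^{n-d-1}\ge2\ell^2+\dim_KG$. The subspace $y_1a_dV^{n-d-1}$ of $V^n$ has dimension $2^{n-d-1}$ over $K$. So there is a $K$-linear map $\theta\colon V^n\to G$ with
\begin{equation}\label{eq:theta}
\theta(Y^n)=0,\qquad\theta(y_1Y^{n-1})=0,\qquad\theta(y_1a_dV^{n-d-1})=G.
\end{equation}
Extend $\theta$ to a $K$-linear map $K\langle y_1,y_2\rangle\to A'$ by setting $\theta(1)=x$ and $\theta(V^j)=0$ for $j\ne0,n$. Define a $K$-linear map $\tau\colon F\to A'$ by
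\[
\tau(w_0sw_1s\cdots sw_l)=\theta(w_0)\theta(w_1)\cdots\theta(w_l),
\]
where $l\ge0$ and the $w_i$ are possibly empty words in $y_1,y_2$. Then $\tau(bsc)=\tau(b)\tau(c)$ for all $b,c\in F$.

The image of $\tau$ is the nonunital $K$-algebra generated by $x$ and $G$, so it lies in $P'$. Since $g$ and $\Delta$ are coprime, $K'[x,q]=R'$. Hence $\tau(F)$ contains $qR'=gR'$ and each $R'y_iR'$, and so it contains $Q'$. Thus
\begin{equation}\label{eq:image}
xK[x]+Q'\subseteq\tau(F)\subseteq P'.
\end{equation}

Let $P_F=(x,y_1,y_2)$ and $Q_F=(g,y_1,y_2)$, as ideals of $F$. Checking on words, we see that $\tau(b)\equiv x\,\varepsilon(b)\pmod{Q'}$ for all $b\in F$. Therefore $\tau^*(Q')=(g/x,y_1,y_2)$, and since $x^2\nmid g$,
\begin{equation}\label{eq:marks}
P_F\cap\tau^*(Q')=Q_F.
\end{equation}

Put $I=\tau^*(0)$, and note that $V^{n+1}\subseteq I$. Choose $w\in V^n$ with $\theta(w)=y_1$. Any $b\in F\setminus P_F$ can be written as $b=b_0+sb_1+b_2$ with $0\ne b_0\in K$, $b_1\in F$ and $b_2\in VF$. Then $\tau(wb)=y_1(b_0+\tau(b_1))$, which is nonzero because $\tau(b_1)\in P'$ and $A'$ is a domain. So $I\subseteq P_F$, and \eqref{eq:marks} gives $I\subseteq Q_F$.

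Mark $\bar F=F/I$ by $P_F/I$ and $Q_F/I$. The induced map $\tau\colon\bar F\to A'$ is a contraction: (C1) follows from \eqref{eq:image}, (C2) from $V^{n+1}\subseteq I$, and (C3) from \eqref{eq:marks} and the definition of $I$. Hence $\bar F$ is admissible.

\medskip\noindent\emph{Step 4: the three properties.}
Over $\bar F$ we have $Y^{n+1}=0$, and so
\[
\Lambda=(1-s\gamma)(1-Y),\qquad\text{where }\gamma=X(1+Y+\dots+Y^n).
\]
By \eqref{eq:theta}, $\tau(\gamma)=xX$. The matrix $1-xX$ is invertible over $A'$, and the entries of $(1-xX)^{-1}-1$ lie in
\[
xK[x,\Delta^{-1}]\subseteq xK[x]+gR'\subseteq\tau(F).
\]
By Lemma \ref{lem:pivot}, $\Lambda$ is invertible over $\bar F$. By $(*)$, the map $F\to\bar F$ extends to a surjection $A\to\bar F$ which makes $1-u$ invertible. Let $J$ be its kernel. The images of $P$ and $Q$ are $P_F/I$ and $Q_F/I$. Since $A/Q$ and $F/Q_F$ have the same finite dimension, $J\subseteq Q$. Thus $A/J=\bar F$ is admissible and (i) holds.

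Over $\bar F$ we also have
\[
\Lambda^{-1}=(1-Y)^{-1}+(1-Y)^{-1}sX\Lambda^{-1},
\]
and $\tau\bigl(y_1(1-Y)^{-1}\bigr)=\theta(y_1Y^{n-1})=0$. Since $a$ maps to $\lambda\Lambda^{-1}\mu$, it follows that for $v\in V^{n-d-1}$,
\[
\tau(y_1av)=\tau\bigl(y_1\lambda(1-Y)^{-1}\mu\,v\bigr)=\theta(y_1a_dv).
\]
So $\tau$ takes the image of $\mf a$ onto a space containing $G$, and $G$ generates the cofinite ideal $Q'$. Lemma \ref{lem:lift}(b) now gives (ii). Finally, $E\subseteq K'$ acts on $A'$ by multiplication, and Lemma \ref{lem:lift}(c) gives (iii).
\qed

\section{Examples}\label{sec:ex}

We first construct the examples over countable fields, and then obtain the general case by extension of scalars.

\medskip\noindent{\bf Proof of Theorem \ref{thm:countable}.}
Let $k$ be countable, and write $L$ as the union of finite subextensions $E_1\subseteq E_2\subseteq\cdots$. Start with the basic algebra $F=B(k,1,x)=k\langle x,y_1,y_2\rangle$, marked by $P=Q_0=(x,y_1,y_2)$. List the elements of $F$ as $a_1,a_2,\dots$ and those of $P$ as $p_1,p_2,\dots$. Let $(b_n,c_n)$, $n\ge1$, be a sequence in which every element of $F\times F$ occurs infinitely often.

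We construct ideals $0=J_0\subseteq J_1\subseteq\cdots$ and cofinite maximal ideals $M_1,M_2,\dots$ of $F$. Writing $Q_n=P\cap M_1\cap\dots\cap M_n$, we arrange that $J_n\subseteq Q_n$ and that $(F/J_n,P/J_n,Q_n/J_n)$ is admissible.

At stage $n$, first apply Proposition \ref{prop:add} to $F/J_{n-1}$, with $u=\operatorname{diag}(p_1,\dots,p_n)$ and $r=n$. This gives $M_n\supseteq J_{n-1}$ with $M_n\not\supseteq Q_{n-1}$ such that
\begin{enumerate}
\item[(A)] $1-p_1,\dots,1-p_n$ are invertible modulo $M_n$;
\item[(B)] every subextension of $Z(F/M_n)/k$ of degree at most $n$ embeds in $L$.
\end{enumerate}
If $b_nF+c_nF+Q_n=F$, choose $u_n\in Q_n$ with $1-u_n\in b_nF+c_nF$. Otherwise put $u_n=0$. Define $u_n'$ in the same way from the left ideal $Fb_n+Fc_n$. Now apply Proposition \ref{prop:rel} to the matrix $\operatorname{diag}(u_n,u_n')$, the ideal generated by $a_n$, and the field $E_n$. This gives $J_n$, with $J_{n-1}\subseteq J_n\subseteq Q_n$, such that
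\begin{enumerate}
\item[(C)] $1-u_n$ and $1-u_n'$ are units of $F/J_n$;
\item[(D)] the image of $a_n$ in $F/J_n$ is zero or generates a cofinite ideal;
\item[(E)] $E_n$ acts on a cofinite ideal of $F/J_n$.
\end{enumerate}

Put $J=\bigcup_nJ_n$ and $A=F/J$. The ideal $J$ lies in every $Q_n$, so the $M_n/J$ are distinct maximal ideals of $A$, and $A$ is infinite dimensional. By (D) it is just infinite. The intersection of the $M_n/J$ is not cofinite, so it is zero. Hence $A$ is semiprimitive and residually finite dimensional.

Suppose that $S$ is an infinite dimensional simple right $A$-module, and let $0\neq v\in S$. Since $A$ is just infinite, $S$ is faithful, and so $vI=S$ for every nonzero ideal $I$ of $A$. Thus $v=vp_i$ for some $i$, and then $v=vq$ for some $q\in Q_i$. Choose $n\geq i$ with $(b_n,c_n)=(1-p_i,1-q)$. We have
\[
F/Q_n\cong F/Q_i\times F/M_{i+1}\times\dots\times F/M_n.
\]
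The element $c_n$ is a unit in the first factor, and $b_n$ is a unit in each of the others by (A). Hence $b_nF+c_nF+Q_n=F$, and so $1-u_n\in b_nF+c_nF$. But $vb_n=vc_n=0$, so $v(1-u_n)=0$, contrary to (C). The same argument with $u_n'$ applies to left modules. Therefore all simple $A$-modules are finite dimensional, and $A$ is not primitive.

Suppose that $A$ is PI. Then it is a finite module over its center \cite{FP}, and the center is affine by the Artin--Tate lemma. So $A$ is finitely presented, and $J=J_n$ for some $n$. Thus $(A,P/J,Q_n/J)$ is admissible. By Proposition \ref{prop:rel}, for each $u\in Q_n/J$ the element $1-u$ is a unit in some admissible quotient of $A$. That quotient is infinite dimensional by Corollary \ref{cor:powers}, so it is $A$ itself. Hence the nonzero ideal $Q_n/J$ lies in the Jacobson radical of $A$, a contradiction. So $A$ is not PI.

By Theorem \ref{thm:main}(a), $C(A)$ is algebraic over $k$. By (E) and Lemma \ref{lem:acts}, each $E_n$ embeds in $C(A)$. By (B) and the same lemma, each finite subextension of $C(A)$ embeds in $L$. A finite extension has only finitely many embeddings in a given field, so K\"onig's lemma yields embeddings $L\to C(A)$ and $C(A)\to L$. An embedding of an algebraic extension into itself is onto, and so $C(A)\cong L$. When $L=k$, the algebra $A$ is stably just infinite by Corollary \ref{cor:sji}.
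\qed

\medskip\noindent{\bf Proof of Theorem \ref{thm:realize}.}
Choose a countable $k$-basis of $L$ containing $1$. Let $k_0$ be the countable subfield of $k$ generated by the structure constants, and let $L_0$ be the $k_0$-span of the basis. Then $L_0\otimes_{k_0}k\cong L$, so $L_0$ is a field algebraic over $k_0$. Let $A_0$ be the algebra just constructed for $L_0/k_0$, and put $A=A_0\otimes_{k_0}k$.

The algebra $A$ is affine and not PI. By Proposition \ref{prop:ext} it is just infinite with $C(A)\cong L$. The maximal ideals of $A_0$ extend to pairwise comaximal proper ideals of $A$, so $A$ has infinitely many maximal ideals. Their intersection is not cofinite and hence is zero. Thus $A$ is residually finite dimensional.
\qed

\end{document}
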